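\documentclass[10pt,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Toroidal compactifications and a line arrangement]{\bf A line arrangement and the five toroidal compactifications with $3\overline{c}_{2}=\overline{c}^{2}_{1}=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

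\begin{abstract}
Di Cerbo and Stover showed that exactly five smooth toroidal compactifications of ball quotients have Euler number one, and that their lattices are arithmetic and commensurable. We give a short proof of this theorem that uses no computer calculation. All five surfaces come from a single periodic arrangement of lines in $\cc^2$. This makes commensurability immediate, and it reduces the enumeration to listing the subgroups of index three in the Eisenstein integers.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The volume of a complex hyperbolic surface is a fixed multiple of its Euler number, so the smallest surfaces with cusps are those of Euler number one. When such a surface has a smooth toroidal compactification $(X,D)$, the logarithmic Chern numbers of the pair satisfy $3\overline{c}_2=\overline{c}_1^2=3$ \cite{Mum}. Hirzebruch found the first example \cite{Hir}, and Holzapfel proved that it is arithmetic \cite{Hol}. Completing a program begun in \cite{DiC}, Di Cerbo and Stover obtained the following classification \cite[Thm.\ 1.1]{DS18}.

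\begin{theorem}\label{main}
Up to isomorphism, precisely five toroidal compactifications $(X,D)$ satisfy $3\overline{c}_2=\overline{c}_1^2=3$. The surface $X$ is the one-point blowup of an Abelian surface in one case, and of a bielliptic surface in the other four. The five lattices in $\PU(2,1)$ are arithmetic and pairwise commensurable.
\end{theorem}

The only earlier proof we know is the original one. It takes the Kodaira dimensions one at a time, controls singular boundary curves with theta functions, and then works through the seven Bagnera--de Franchis families of bielliptic surfaces. Commensurability is established by a Magma computation with subgroups of a Picard modular group.

Our proof rests on the following observation. The minimal model of $X$ has universal cover $\cc^2$, the boundary lifts to an arrangement of affine lines, and \emph{this arrangement is always the one underlying Hirzebruch's example}. The compactifications therefore correspond to groups of symmetries of one arrangement, and these can be listed in a few lines. The bielliptic families are never examined separately. Since every such group contains a lattice of translations of the arrangement, commensurability needs no further work. At that point arithmeticity follows from Holzapfel's theorem, as it does in \cite{DS18}, but we include a direct proof of that theorem as well.

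Several ingredients come from earlier work. The use of Noether's formula, the condition that differences of slopes be units, and the three lines $w=\rho^jz$ of \S\ref{count} are in \cite{DS18}. The bound on the number of cusps by the Picard number is from \cite{DD}. Lemma \ref{four} is a case of relative proportionality \cite{MVZ}, which Di Cerbo and Stover later applied to exceptional curves in \cite[\S 2]{DS19}. The involution in Lemma \ref{ruled} was used by Fuentes Garc\'ia \cite{FG} and Laface--Ugaglia \cite{LU} to study curves on blown-up elliptic ruled surfaces. Here it also replaces a step of \cite{DS18} that we were unable to justify (see Remark \ref{gap}). No result of \cite{DS18} is assumed.

The paper is arranged as follows. Section \ref{prelim} collects the background. Section \ref{nonzero} shows that $X$ has Kodaira dimension zero. Section \ref{zero} introduces the line arrangement and settles the Abelian case, and Section \ref{bielliptic} settles the bielliptic case. The examples are tabulated in \S\ref{recap}, and the proof is finished in \S\ref{proof}.

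\section{Preliminaries}\label{prelim}

Let $\Gamma\subset\PU(2,1)$ be a torsion-free nonuniform lattice whose parabolic elements are unipotent, and let $\mathcal{H}^2$ be the complex hyperbolic plane. The \emph{toroidal compactification} of $\mathcal{H}^2/\Gamma$ is a pair $(X,D)$ with $X\ssm D=\mathcal{H}^2/\Gamma$. Here $X$ is a smooth projective surface and $D=\sum D_i$ is a union of disjoint smooth elliptic curves with $D_i^2<0$ \cite{AMRT,Mok}. The holomorphic automorphisms of $X\ssm D$ are isometries, and they form a finite group.

Put $L=K_X+D$. Adjunction gives $L\cdot D_i=0$, so
\[
\overline{c}_1^2=L^2=L\cdot K_X=K_X^2-D^2,\qquad \overline{c}_2=c_2(X).
\]
To construct examples we use the equality case of the logarithmic Bogomolov--Miyaoka--Yau inequality.

\begin{theorem}[\cite{TY}, see also {\cite[\S 2]{DS19}}]\label{TY}
Let $D$ be a nonempty union of disjoint smooth elliptic curves on a smooth projective surface $X$. If $L^2=3c_2(X)>0$ and $L\cdot Z>0$ for every irreducible curve $Z\not\subset D$, then $(X,D)$ is a toroidal compactification.
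\end{theorem}

We also need the following known consequence of the Schwarz lemma.

\begin{lemma}\label{four}
Let $E$ be a $(-1)$-curve on a toroidal compactification $(X,D)$. Then $D\cdot E\ge4$. Equality holds if and only if $E$ is transverse to $D$ and $E^\circ=E\ssm D$ is totally geodesic.
\end{lemma}

\begin{proof}
Let $m=D\cdot E$, and let $s\le m$ be the number of points of $D\cap E$. Normalize the holomorphic sectional curvature to be $-1$. By \cite{Mum} (see \cite[\S 2]{DS19}), the degree of $L$ is computed by the invariant metric:
\[
m-1=L\cdot E=\frac{3}{4\pi}\,\mathrm{Area}(E^\circ).
\]
The induced metric on $E^\circ$ is complete with curvature at most $-1$, and the curvature is identically $-1$ exactly when $E^\circ$ is totally geodesic. By the Ahlfors--Schwarz lemma, $E^\circ$ is hyperbolic and this metric is bounded by the Poincar\'e metric, of area $2\pi(s-2)$. Hence
\[
m-1\le\tfrac32(s-2)\le\tfrac32(m-2).
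\]
So $m\ge4$, and $m=4$ exactly when both inequalities are equalities.
\end{proof}

From now on $(X,D)$ denotes a toroidal compactification with $3\overline{c}_2=\overline{c}_1^2=3$.

\section{The case $\kappa\neq0$}\label{nonzero}

We begin with the numerical invariants of a minimal model $Y$ of $X$. For the Kodaira--Enriques classification we refer to \cite[Ch.\ VI]{BHPV}.

\begin{lemma}\label{numerics}
The surface $X$ is the blowup of $Y$ at one point $p$, and $K_Y^2=c_2(Y)=0$.
\end{lemma}

\begin{proof}
If $Y$ is ruled over a curve $B$, then the elliptic curve $D_1$ dominates $B$, so $g(B)\le1$. The classification therefore gives $K_Y^2\ge0$ and $c_2(Y)\ge0$ in all cases. On the other hand, $K_X^2=3+D^2\le2$, and $12$ divides $K_X^2+1$ by Noether's formula. Thus $K_X^2\le-1$ and $X\ne Y$. Each blowup raises $c_2$ by one, so there is exactly one, and $c_2(Y)=0$. Finally, $0\le K_Y^2=K_X^2+1\le0$.
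\end{proof}

In particular $K_X^2=-1$, and every $(-1)$-curve $E$ on $X$ satisfies
\begin{equation}\label{degree}
(K_X-E)^2=0,\qquad L\cdot(K_X-E)=D\cdot(K_X-E)=4-D\cdot E.
\end{equation}
Since $L^2>0$, the Hodge index theorem shows that
\begin{equation}\label{hodge}
D\cdot E=4\quad\Longrightarrow\quad K_X\equiv E,
\end{equation}
where $\equiv$ denotes numerical equivalence.

\begin{lemma}\label{ruled}
The canonical divisor $K_Y$ is nef.
\end{lemma}

\begin{proof}
Suppose not. Since $c_2(Y)=0$, we have $Y=\pp(V)$ for a rank two bundle $V$ on an elliptic curve $B$. The singular fiber of $X\to B$ consists of the exceptional curve $E$ and a second $(-1)$-curve $E'$. Contracting $E'$ instead of $E$ changes the parity of $\deg V$, so we may assume that $\deg V$ is odd. Note that an automorphism of $X$ acting trivially on $\Num(X)$ preserves each $D_i$, because $D_i^2<0$.

If $V$ splits, we may take $V=\oo_B\oplus M$ with $\deg M>0$. The group $H^0(M)\rtimes\cc^*$ has dimension at least two and acts faithfully on $Y$, preserving each fiber. The stabilizer of $p$ then has positive dimension, and its identity component acts on $(X,D)$. This contradicts the finiteness of $\Aut(X\ssm D)$.

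So $V$ is indecomposable of odd degree. By Atiyah's classification \cite{Ati}, $Y$ is the symmetric square of $B$, ruled by addition. Choose the origin of $B$ so that $p=\{a,-a\}$. The involution $\{x,y\}\mapsto\{-x,-y\}$ fixes the fiber through $p$ pointwise, so it lifts to an involution of $X$ that fixes $E'$ pointwise. The lift preserves the classes $E$, $E'$ and $K_X$, which span $\Num(X)_\qq$, and hence it preserves $D$.

Thus $E'\ssm D$ is a component of the fixed set of an isometry, so it is totally geodesic. Also $E'$ is transverse to $D$, since each $D_i\to B$ is unramified. Lemma \ref{four} and \eqref{hodge} now give $K_X\equiv E'$. This is absurd, because $K_X\cdot E=-1$ and $E'\cdot E=1$.
\end{proof}

\begin{proposition}\label{reduction}
The surface $Y$ is Abelian or bielliptic, and the exceptional curve $E$ meets $D$ transversally in four points.
\end{proposition}

\begin{proof}
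The class $K_X-E$ is the pullback of $K_Y$, so it is nef and \eqref{degree} gives $D\cdot E\le4$. By Lemma \ref{four}, $D\cdot E=4$ and the intersection is transverse. Then $K_Y\equiv0$ by \eqref{hodge}. As $c_2(Y)=0$, the surface $Y$ is Abelian or bielliptic.
\end{proof}

\begin{remark}\label{gap}
In the arXiv version of \cite{DS18}, Lemma 3.3 excludes ruled surfaces on the ground that an \'etale map $D_i\to B$ cannot factor through a singular curve in $Y$. Such a factorization is not in itself contradictory, as the Albanese maps of the bielliptic examples show. Lemma \ref{ruled} avoids this step.
\end{remark}

\section{The case $\kappa=0$}\label{zero}

An Abelian or bielliptic surface has the form $Y=\cc^2/\Pi$, where $\Pi$ is a group of affine maps acting freely. The translations in $\Pi$ form a lattice $\Lambda$, and in suitable coordinates the group of linear parts is
\begin{equation}\label{holonomy}
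H=\Pi/\Lambda=\{\diag(\epsilon,1):\epsilon\in\mu_h\},
\end{equation}
where $\mu_h$ is the group of $h$th roots of unity. The surface is Abelian when $h=1$. Otherwise it has Picard number two and carries an elliptic fibration. See \cite[\S V.5]{BHPV} for these facts, which are all we use about bielliptic surfaces.

A holomorphic map to $Y$ from an elliptic curve, or from another such surface, lifts to an affine map of universal covers, because the derivative of the lift is bounded. Let $C=\sum C_i$ be the image of $D$ in $Y$. Its preimage in $\cc^2$ is then a locally finite arrangement $\arr$ of complex affine lines. Call a point a \emph{vertex} if it lies on at least two of the lines. By Proposition \ref{reduction}, the vertices are the points over $p$, and each lies on exactly four lines. Every line contains a vertex, since the lines are not all parallel.

We call a locally finite arrangement of lines \emph{good} if it is invariant under a lattice in $\cc^2$, its lines have exactly four directions, and every vertex lies on four lines. Put
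\[
\zeta=e^{\pi i/3},\qquad\rho=\zeta^2,\qquad\oo=\zz[\rho].
\]
Since $\zeta$ and $\zeta-1$ are units of $\oo$, the lines
\[
\arr_0:\qquad x\in\oo,\qquad y\in\oo,\qquad x-y\in\oo,\qquad x-\zeta y\in\oo
\]
form a good arrangement with vertex set $\oo^2$. It is essentially the only one. The proof starts with the classical way of putting coordinates on a $3$-net.

\begin{lemma}\label{unique}
Every good arrangement is affinely equivalent to $\arr_0$. The equivalence can be chosen to send any given vertex to the origin and any given one of the four directions to that of $x=y$.
\end{lemma}

\begin{proof}
Choose coordinates in which the lines through the given vertex are $x=0$, $y=0$, $x=y$ and $x=\alpha y$, the third having the given direction. The lines in the first two directions are $x\in P$ and $y\in Q$ for discrete sets $P,Q\subset\cc$, and the vertex set is $P\times Q$. A point $(t,t)$ is a vertex as soon as $t\in P$ or $t\in Q$, so $P=Q$. For $a,b\in P$, the line $x-y=a-b$ through $(a,b)$ meets $y=0$ in a vertex, so $a-b\in P$. Thus $P$ is a lattice in $\cc$, and the lines in the third direction are $x-y\in P$.

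The point $(\alpha t,t)$ lies on a line in one of the first three directions if and only if it lies on lines in all three. So the conditions $t\in P$, $\alpha t\in P$ and $(\alpha-1)t\in P$ are equivalent, that is,
\[
\alpha P=(\alpha-1)P=P.
\]
Hence $|\alpha|=|\alpha-1|=1$ and $\alpha=\zeta^{\pm1}$. Exchanging $x$ and $y$ if necessary, we have $\alpha=\zeta$. Now $P$ is a rank one module over the principal ideal domain $\oo$, and rescaling both coordinates makes $P=\oo$.
\end{proof}

Let $\arr$ be good, with vertex set $S\ni0$, and let $\Aut(\arr)$ be its group of affine symmetries. By Lemma \ref{unique}, $S$ is a lattice acting on $\arr$ by translations. It has finite index in $\Aut(\arr)$, since a linear symmetry fixing all four directions is a scalar in $\oo^\times$. Call a subgroup of $\Aut(\arr)$ \emph{admissible} if it acts freely on $\cc^2$ and transitively on $S$.

\begin{lemma}\label{construct}
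Let $\Pi$ be admissible. Let $X$ be the blowup of $\cc^2/\Pi$ at the image of $S$, and $D$ the proper transform of the image of $\arr$. Then $(X,D)$ is a toroidal compactification with $3\overline{c}_2=\overline{c}_1^2=3$. Two admissible groups give isomorphic pairs if and only if they are conjugate in $\Aut(\arr)$.
\end{lemma}

\begin{proof}
The surface $\cc^2/\Pi$ is a finite \'etale quotient of the Abelian surface $\cc^2/(\Pi\cap S)$. There the lines become elliptic curves, which are separated by blowing up the vertices. So $D$ is a disjoint union of smooth elliptic curves, $c_2(X)=1$, and the exceptional curve $E$ satisfies $K_X\equiv E$ and $D\cdot E=4$. Hence $L\equiv E+D$ and $L^2=L\cdot E=3$. Every other curve meets $D\cup E$, because no curve on an Abelian surface misses two nonparallel elliptic curves. Theorem \ref{TY} now applies.

As $E$ is the only rational curve on $X$, an isomorphism of pairs descends to the minimal models. It then lifts to an affine symmetry of $\arr$ that conjugates one group to the other. The converse is clear.
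\end{proof}

\subsection{Abelian Surfaces and Hirzebruch's Example}

\begin{proposition}\label{abelian}
There is exactly one pair $(X,D)$ for which $Y$ is Abelian.
\end{proposition}

\begin{proof}
Here $\Pi$ consists of translations and is transitive on the vertices, so the same four directions occur at every vertex. Thus $\arr$ is good. By Lemma \ref{unique} we may take $\arr=\arr_0$, and then $\Pi=\oo^2$. Conversely, this group is admissible.
\end{proof}

This pair is Hirzebruch's example \cite{Hir}.

\section{Bielliptic Surfaces and the Remaining Four Examples}\label{bielliptic}

Now let $Y$ be bielliptic. The directions at one vertex could a priori be rotated by $H$ into new ones. We first show that this does not happen.

\subsection{Reduction to the good arrangement}

\begin{proposition}\label{good}
If $Y$ is bielliptic, then $h=3$ and $\arr$ is good.
\end{proposition}

\begin{proof}
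Let $r_i=D_i\cdot E$ be the number of branches of $C_i$ at $p$. Since $K_X\equiv E$, we have $r_i=-D_i^2>0$, and $\sum r_i=4$. The $D_i$ are mutually orthogonal negative classes in $\Num(X)$, which has signature $(1,2)$, so there are at most two of them. If $r_1=r_2=2$, then $C_1^2=C_2^2=2$ and $C_1\cdot C_2=4$. So $C_1,C_2$ form a basis of $\Num(Y)_\qq$, and
\[
(aC_1+bC_2)^2=2\big((a+2b)^2-3b^2\big).
\]
This form has no nontrivial rational zero, whereas a fiber of an elliptic fibration has square zero. Therefore some component, say $C_1$, has $r\ge3$ branches at $p$.

Use coordinates $(w,z)$ as in \eqref{holonomy}. The lines over $C_1$ form one $\Pi$-orbit, so their slopes $dw/dz$ form one $H$-orbit, with at least three elements. Thus $h\ge3$, and after rescaling $w$ the set of slopes is $\mu_h$. Let $R\subset\mu_h$ consist of the $r$ slopes occurring at one fixed vertex. For $\epsilon\in\mu_h$, let $T_\epsilon\subset\cc^2/\Lambda$ be the image of the lines of slope $\epsilon$ over $C_1$.

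We compute $T_1\cdot T_\epsilon$ for $\epsilon\ne1$ in two ways. First, $H$ permutes the points of $\cc^2/\Lambda$ over $p$ simply transitively, and the sets of slopes at these points are $\delta R$ for $\delta\in\mu_h$. So $T_1\cdot T_\epsilon$ is the number of $\delta$ with $1,\epsilon\in\delta R$. Second, the class of $T_1$ is a positive multiple of $i\,d(w-z)\wedge d(\overline{w}-\overline{z})$. The element of $H$ that takes $T_1$ to $T_\epsilon$ pulls $d(w-z)$ back to $d(\epsilon w-z)$, which restricts to $(\epsilon-1)\,dz$ on $T_1$. Comparing the two computations, we find a constant $c>0$ such that
\begin{equation}\label{ratios}
\#\{(u,v)\in R^2: v=\epsilon u\}=c\,|1-\epsilon|^2=c\,(2-\epsilon-\overline{\epsilon})\qquad(\epsilon\in\mu_h,\ \epsilon\ne1).
\end{equation}

Since $h\ge3$, the sums of $\epsilon$ and of $\epsilon^2$ over $\mu_h$ vanish. Summing \eqref{ratios} therefore gives $r(r-1)=2ch$, and summing it with weight $\epsilon$ gives
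\[
\Big|\sum_{u\in R}u\Big|^2=r+c\sum_{\epsilon\in\mu_h}\epsilon\,(2-\epsilon-\overline{\epsilon})=r-ch=\frac{r(3-r)}{2}.
\]
Hence $r=3$ and the three unit vectors in $R$ sum to zero, so $R$ is a coset of $\mu_3$. By \eqref{ratios} every element of $\mu_h$ is a ratio of elements of $R$, so $h=3$.

The other component $C_2$ has one branch at $p$, so it is smooth. The lines over it are disjoint, hence parallel. Thus $\arr$ has only four directions.
\end{proof}

\subsection{The classification of admissible groups}\label{count}

To make the symmetry of order three visible, we use the model
\[
\arr_1:\qquad z\in\oo,\qquad w-\rho^jz\in(1-\rho)\oo\quad(j=0,1,2).
\]
Any two of these four conditions define the same lattice
\[
S=\{(a,b)\in\oo^2: a\equiv b \bmod (1-\rho)\},
\]
so $\arr_1$ is good. It is preserved by $g_1=\diag(\rho,1)$ and $g_2=\diag(1,\rho)$. For a nonzero additive homomorphism $\varphi:\oo\to\zz/3\zz$, put
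\begin{align*}
\Pi_{1,\varphi}&=\big\{(w,z)\mapsto(\rho^{\varphi(b)}w+a,\ z+b)\ :\ (a,b)\in S\big\},\\
\Pi_{2,\varphi}&=\big\{(w,z)\mapsto(w+a,\ \rho^{\varphi(a)}z+b)\ :\ (a,b)\in S\big\}.
\end{align*}
These are subgroups of $\Aut(\arr_1)$, and they are transitive on $S$. An element of $\Pi_{1,\varphi}$ with a fixed point has $b=0$, so it is a translation and hence trivial. The same holds for $\Pi_{2,\varphi}$ with $a$ in place of $b$. So these groups are admissible. The quotients of $\cc^2$ have irregularity one, so they are bielliptic.

\begin{proposition}\label{fourmore}
There are exactly four pairs $(X,D)$ for which $Y$ is bielliptic.
\end{proposition}

\begin{proof}
We first show that each such pair comes from some $\Pi_{j,\varphi}$. By Proposition \ref{good}, $H$ has a generator $g$ with eigenvalues $1$ and $\rho$. It fixes one of the four directions of $\arr$ and permutes the other three cyclically. By Lemma \ref{unique} we may assume that $\arr=\arr_1$ and that the fixed direction is that of $z=0$. Then $g$ multiplies the three slopes $1,\rho,\rho^2$, and hence all slopes, by $\rho^{\pm1}$. So $g$ is diagonal, and equals $g_1$ or $g_2$.

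For $s\in S$, write the unique element of $\Pi$ taking $0$ to $s$ as $v\mapsto g^{\chi(s)}v+s$. The three fibers of $\chi:S\to\zz/3\zz$ are the cosets of $\Lambda$ in $S$. A bijection between groups of order three that preserves zero is an isomorphism, so $\chi$ is a homomorphism. If $g=g_1$, freeness forces $\chi(a,0)=0$ whenever $(a,0)\in S$. Thus $\chi$ factors through the second projection $S\to\oo$, and $\Pi=\Pi_{1,\varphi}$ for some $\varphi$. In the same way, $g=g_2$ gives $\Pi=\Pi_{2,\varphi}$.

By Lemma \ref{construct}, it remains to count conjugacy classes. Suppose that $f\in\Aut(\arr_1)$ conjugates $\Pi_{j,\varphi}$ to $\Pi_{k,\psi}$. Composing with an element of the latter group, we may assume that $f$ is linear. Comparing eigenvalues gives $fg_jf^{-1}=g_k$. So $f$ preserves the line $z=0$, the only line of $\arr_1$ through the origin that is invariant under $g_1$ or $g_2$. On this line $g_1$ acts by $\rho$ and $g_2$ acts trivially, so $j=k$. Then $f$ commutes with $g_j$ and preserves $S$, so it is diagonal with entries in $\oo^\times$. It follows that $\psi(t)=\varphi(ut)$ for a unit $u$. Conversely, every unit is realized by a scalar $f$.

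Up to sign, $\varphi$ is determined by its kernel in $\oo/3\oo$. The four possible kernels are spanned by $1$, $\rho$, $\rho^2$ and $1-\rho$. Multiplication by $\rho$ permutes the first three cyclically and fixes the last. So there are two classes for each $j$, and four in all.
\end{proof}

\section{Summary of the Five Examples}\label{recap}

The two classes of homomorphisms are represented by $\varphi(m+n\rho)=m+n$ and $\psi(m+n\rho)=n$. The table lists the five admissible subgroups of $\Aut(\arr_1)$, numbered as in \cite[\S 6]{DS18}. For comparison with that paper we include the Bagnera--de Franchis groups, although they play no part in the proof.

\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
Example & Group & Minimal model & $D_i^2$\\
\hline
1 & $S$ & Abelian, $(\cc/\oo)^2$ & $-1,-1,-1,-1$\\
2 & $\Pi_{1,\varphi}$ & bielliptic, $\zz/3\zz$ & $-1,-3$\\
3 & $\Pi_{2,\varphi}$ & bielliptic, $\zz/3\zz$ & $-1,-3$\\
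4 & $\Pi_{1,\psi}$ & bielliptic, $(\zz/3\zz)^2$ & $-1,-3$\\
5 & $\Pi_{2,\psi}$ & bielliptic, $(\zz/3\zz)^2$ & $-1,-3$\\
\hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{main}}\label{proof}

The classification follows from Propositions \ref{reduction}, \ref{abelian} and \ref{fourmore}. Let $W$ be the blowup of $\cc^2$ at the points of $S$, with the proper transforms of the lines of $\arr_1$ removed. The five ball quotients are the spaces $W/\Pi$ for the five groups in the table. In each bielliptic case, $W/(\Pi\cap S)$ is a threefold cover of both $W/\Pi$ and Hirzebruch's surface $W/S$. So the five lattices are commensurable. Arithmeticity is a commensurability invariant, and Hirzebruch's lattice is arithmetic by Proposition \ref{arith} below. \qed

\subsection{Parabolic subgroups and arithmeticity}

The last proposition is due to Holzapfel \cite{Hol}. A reader content to quote it, as is done in \cite{DS18}, may skip the proof.

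\begin{proposition}\label{arith}
The lattice $\Gamma$ of Hirzebruch's example is conjugate to a finite index subgroup of $\PU(\Phi,\oo)$, for a Hermitian form $\Phi$ of signature $(2,1)$ over $\qq(\rho)$.
\end{proposition}

\begin{proof}
We use the model $\arr_0$. By Lemma \ref{four}, $E^\circ$ lifts to a complex geodesic $\widetilde{E}\subset\mathcal{H}^2$, whose stabilizer in $\Gamma$ is $\pi_1(E^\circ)$.

\smallskip
\emph{Step 1: $\Gamma$ is generated by the stabilizers of the cusps of $\widetilde{E}$.}
The coordinate $x$ makes $X\ssm(D\cup E)$ a bundle of thrice-punctured tori over a punctured torus (compare \cite{Sto}). Let $U$ be a regular neighborhood of $D\cup E$. The connected set $U\ssm(D\cup E)$ contains a whole fiber, near $x=0$, and lifts of generating loops of the base, near $y=0$. So its fundamental group surjects onto that of the bundle, and hence $\pi_1(U\ssm D)$ surjects onto $\Gamma$. By van Kampen's theorem, $\pi_1(U\ssm D)$ is generated by $\pi_1(E^\circ)$ and the four cusp groups, attached along paths in $E^\circ$. Since $\pi_1(E^\circ)$ is generated by loops around the punctures, the claim follows.

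\smallskip
\emph{Step 2: reduction to one cusp.}
The curve $E^\circ=\pp^1\ssm\{0,1,\zeta,\infty\}$ is the modular curve of level three, all of whose automorphisms come from $\SL_2(\zz)$. Choose coordinates in which the Hermitian form is
\[
\Phi=|x_2|^2-\lambda^{-1}(x_1\overline{x}_3-x_3\overline{x}_1),\qquad\lambda\in i\rr_{>0},
\]
and $\widetilde{E}=\{x_2=0\}$ has modular coordinate $x_1/x_3$. An element of $\PU(\Phi)$ preserving $\widetilde{E}$ is, up to sign, a pair $(A,\nu)$, where $A\in\SL_2(\rr)$ acts on $(x_1,x_3)$ and $\nu\in\mathrm{U}(1)$ acts on $x_2$. Elements of $\pi_1(E^\circ)$ have $\nu=\pm1$, as this group is generated by unipotent elements.

A linear symmetry of $\arr_0$ of order three acts on $(X,D)$. It lifts to some $(A,\nu)$ with $A\in\SL_2(\zz)$ whose cube lies in $\pi_1(E^\circ)$. Thus $\nu^6=1$, and the lift lies in $\Sigma=\SL_2(\zz)\times\oo^\times$. Transporting $g_1$ by Lemma \ref{unique} gives such a symmetry permuting any three of the four directions cyclically. So the normalizer of $\Gamma$ in $\Sigma$ is transitive on the cusps of $\widetilde{E}$. By Step 1, $\Gamma$ lies in the group generated by $\Sigma$ and the stabilizer $N\subset\Gamma$ of $[1:0:0]$.

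\smallskip
\emph{Step 3: the cusp group.}
The elements of $N$ are unipotent, so they have the form
\[
n(t,b)=\begin{pmatrix}1&\lambda\overline{t}&b\\0&1&t\\0&0&1\end{pmatrix},\qquad n(t,b)\,n(t',b')=n(t+t',\,b+b'+\lambda\overline{t}t').
\]
The values of $t$ form a lattice in $\cc$. The center $\{t=0\}$ of $N$ is generated by a small loop around the corresponding $D_i$. By transversality this loop can be taken in $E^\circ$, so the center is generated by $n(0,3)$. Since $D_i^2=-1$, the group $N$ is the fundamental group of a circle bundle of degree $-1$ over a torus. So the center is also generated by the commutator of any two elements whose values of $t$ form a basis.

The scalar symmetry $\rho$ fixes $E$ pointwise, so $\diag(1,\rho,1)$ normalizes $N$. It conjugates $n(t,b)$ to $n(\rho t,b)$. After rescaling $x_2$, which changes $\lambda$ but not $\Sigma$, we may therefore assume that the lattice of values of $t$ is $\oo$. Then $N$ is generated by elements $n_j=n(\rho^j,b)$ with a common $b$. The commutator
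\[
[n_0,n_1]=n\big(0,\lambda(\rho-\overline{\rho})\big)
\]
equals $n(0,\pm3)$, so $\lambda=\sqrt{-3}$. The product
\[
n_0n_1n_2=n\big(0,3b+\lambda(\rho-1)\big)=n(0,3b+3\rho^2)
\]
is central, so $b+\rho^2\in\zz$. Hence $N$ has entries in $\oo$.

Thus $\Phi$ is defined over $\qq(\rho)$ and the lattice $\Gamma$ lies in the discrete group $\PU(\Phi,\oo)$, necessarily with finite index.
\end{proof}

\begin{thebibliography}{AMRT10}

\bibitem[AMRT10]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, \textit{Smooth compactifications of locally symmetric varieties}. Second edition. Cambridge University Press, 2010.

\bibitem[Ati57]{Ati} M. F. Atiyah, Vector bundles over an elliptic curve. \textit{Proc. London Math. Soc. (3)}, \textbf{7} (1957), 414--452.

\bibitem[BHPV04]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \textit{Compact complex surfaces}. Second edition. Springer, 2004.

\bibitem[DD15]{DD} G. Di Cerbo, L. F. Di Cerbo, Effective results for complex hyperbolic manifolds. \textit{J. London Math. Soc.}, \textbf{91} (2015), 89--104.

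\bibitem[DiC13]{DiC} L. F. Di Cerbo, On the classification of toroidal compactifications with $3\overline{c}_2=\overline{c}_1^2$ and $\overline{c}_2=1$. arXiv:1309.5516.

\bibitem[DS18]{DS18} L. F. Di Cerbo, M. Stover, Classification and arithmeticity of toroidal compactifications with $3\overline{c}_2=\overline{c}_1^2=3$. \textit{Geom. Topol.}, \textbf{22} (2018), 2465--2510. arXiv:1505.01414.

\bibitem[DS19]{DS19} L. F. Di Cerbo, M. Stover, Punctured spheres in complex hyperbolic surfaces and bielliptic ball quotient compactifications. \textit{Trans. Amer. Math. Soc.}, \textbf{372} (2019). arXiv:1801.01575.

\bibitem[FG06]{FG} L. Fuentes Garc\'ia, Seshadri constants on ruled surfaces: the rational and the elliptic cases. \textit{Manuscripta Math.}, \textbf{119} (2006). arXiv:math/0503253.

\bibitem[Hir84]{Hir} F. Hirzebruch, Chern numbers of algebraic surfaces: an example. \textit{Math. Ann.}, \textbf{266} (1984), 351--356.

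\bibitem[Hol86]{Hol} R.-P. Holzapfel, Chern numbers of algebraic surfaces---Hirzebruch's examples are Picard modular surfaces. \textit{Math. Nachr.}, \textbf{126} (1986), 255--273.

\bibitem[LU22]{LU} A. Laface, L. Ugaglia, Effective cone of the blow up of the symmetric product of a curve. arXiv:2210.11829.

\bibitem[Mok12]{Mok} N. Mok, Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume. In \textit{Perspectives in analysis, geometry, and topology}, Progr. Math. \textbf{296}, Birkh\"auser, 2012, 331--354.

\bibitem[MVZ09]{MVZ} S. M\"uller-Stach, E. Viehweg, K. Zuo, Relative proportionality for subvarieties of moduli spaces of K3 and abelian surfaces. \textit{Pure Appl. Math. Q.}, \textbf{5} (2009), 1161--1199.

\bibitem[Mum77]{Mum} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case. \textit{Invent. Math.}, \textbf{42} (1977), 239--272.

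\bibitem[Sto15]{Sto} M. Stover, Cusp and $b_1$ growth for ball quotients and maps onto $\zz$ with finitely generated kernel. arXiv:1506.06126.

\bibitem[TY87]{TY} G. Tian, S.-T. Yau, Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry. In \textit{Mathematical aspects of string theory}, World Scientific, 1987, 574--628.

\end{thebibliography}
\end{document}
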